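\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bF}{\mathbb F}
\newcommand{\bK}{\mathbb K}
\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GF}{GF}
\newcommand{\del}{\backslash}
\newcommand{\con}{/}

\begin{document}
\sloppy

\title[Fragility and relaxation]{From fragile matroids to
circuit-hyperplane relaxations in one step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{05B35}
\keywords{Matroid fragility, circuit-hyperplane relaxation, Schur complement}

\begin{abstract}
Geelen and Hoersch proved that an $N$-fragile matroid represented over
a finite field can be converted, by removing the elements of $N$ and
adding two new ones, into a matroid with a circuit-hyperplane such that
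both it and its relaxation are representable over an extension field of
degree $2|E(N)|^2$. We give a short proof, which uses one pivot and one
determinant identity. The proof also lowers the degree of the
extension, to a value that is within one of optimal over $\GF(2)$.
\end{abstract}
\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Geelen and
Hoersch~[\ref{gh}] that links two ingredients of the announced proof of
Rota's Conjecture~[\ref{ggw}].

We say that $M$ is {\em $N$-fragile} when exactly one partition $(C,D)$
of $E(M)-E(N)$ satisfies $M\con C\del D=N$. Here equality means
equality of labelled matroids. Given a finite field $\bF$ and a positive
integer $n$, we write $\bF^n$ for the extension of $\bF$ of degree $n$.
The theorem is as follows.

\begin{theorem}[Geelen and Hoersch]\label{main}
Suppose that $M$ is $N$-fragile and representable over a finite field
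$\bF$, that $|E(N)|=k\ge 1$, and that $B$ is a basis of $N$. Then there
are a matroid $M_1$, a matroid $M_2$ obtained from it by relaxing a
circuit-hyperplane, and elements $c,d\in E(M_1)$, such that $M_1$ and
$M_2$ are both $\bF^{2k^2}$-representable and
$$M_1\con c\del d=M\con B\del (E(N)-B).$$
\end{theorem}

Its interest comes from two statements for which Geelen, Gerards, and
Whittle have announced proofs; see~[\ref{gh}]. We write $\bw(M)$ for the
branch-width of $M$.

\begin{conjecture}\label{conj1}
For each finite field $\bF$ and each integer $k$, there is a bound on
$\bw(M)$ that holds whenever $M$ is $\bF$-representable and $N$-fragile
with $|E(N)|=k$.
\end{conjecture}

\begin{conjecture}\label{conj2}
For each finite field $\bF$, there is a bound on $\bw(M_1)$ that holds
whenever $M_1$ and one of its circuit-hyperplane relaxations are both
$\bF$-representable.
\end{conjecture}

In Theorem~\ref{main} we have $\bw(M)\le \bw(M_1)+k$, so
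Conjecture~\ref{conj1} follows from Conjecture~\ref{conj2}. The pairs of
matroids in Conjecture~\ref{conj2} are studied further by
Hoersch~[\ref{thesis}] and, over $\GF(4)$, by Clark, Oxley, and van
Zwam~[\ref{covz}].

The proof in~[\ref{gh}] has three stages. The first replaces $N$ with a
matroid of loops and coloops, the second reduces that matroid to one
loop and one coloop, and the third produces the relaxation. Fragility
has to be re-established after each reduction, and this involves
translating it to and from a family of rank inequalities for
submatrices.

We keep the two devices that Geelen and Hoersch use to build their
matrices: combining rows or columns with coefficients that are linearly
independent over $\bF$~[\ref{gh}, Lemma~3.2], and altering a single
entry~[\ref{gh}, Lemma~4.1]. What is new is the verification. We write
down the final matrices at once and compare their subdeterminants by
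Schur's formula. This shows that the two matroids can disagree on an
unwanted basis only if a certain pivot leaves the representation of $N$
unchanged, and fragility plainly forbids such a pivot. No intermediate
fragile matroids or rank inequalities are needed.

Sections~\ref{sec:pivot} and~\ref{sec:relax} contain the whole proof of
Theorem~\ref{main}. In Section~\ref{sec:degree} we add the following
supplement on the size of the field; note that $rs\le k^2/4$.

\begin{theorem}\label{degree}
Let $r$ and $s$ be positive integers. If $N$ has rank $r$ and corank
$s$, then Theorem~\ref{main} holds with $\bF^n$ in place of $\bF^{2k^2}$
for every $n>rs$. If $\bF=\GF(2)$ and $rs\ge 3$, then there are such
matroids $M$ and $N$ for which it fails for every $n<rs$.
\end{theorem}

Our notation follows Oxley~[\ref{oxley}], where the elementary facts
that we use about minors and representations can be found.

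\section{Fragility and pivoting}\label{sec:pivot}

This section extracts the little that we need from fragility.

A {\em standard representation} of a matroid with respect to a basis $Z$
is a matrix $A$, with rows indexed by $Z$ and columns by the other
elements, such that $[I,A]$ represents the matroid. Removing a row of
$A$ contracts the corresponding element, and removing a column deletes
it. A set $(Z-X)\cup Y$, where $X$ is a set of rows and $Y$ a set of
columns, is a basis exactly when $A[X,Y]$ is square and non-singular.
The $0\times 0$ matrix counts as non-singular, and a row, column, or
matrix with no entries counts as zero.

Let $\bF$, $M$, $N$, and $B$ be as in Theorem~\ref{main}, and put
$B^*=E(N)-B$. Like any minor, $N$ can be written as $M\con C\del D$ with
$C$ independent and $D$ coindependent. Then $B\cup C$ is a basis of $M$.
Fix a standard representation of $M$ over $\bF$ with respect to this
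basis, say
$$
\bordermatrix{ & B^* & D\cr B & P & Q\cr C & R & S}.
$$
Thus $[I,P]$ represents $N$, and $[I,S]$ represents $M\con B\del B^*$.

\begin{lemma}\label{pivot}
No row of $R$ is zero, and no column of $Q$ is zero. Moreover, if
$X\subseteq C$ and $Y\subseteq D$ are non-empty and $S[X,Y]$ is square
and non-singular, then
$$Q[B,Y]\;S[X,Y]^{-1}\,R[X,B^*]\neq 0.$$
\end{lemma}

\begin{proof}
A zero row of $R$ indexes a coloop of $M\del D$, which could be deleted
instead of contracted. A zero column of $Q$ indexes a loop of $M\con C$,
which could be contracted instead of deleted. Either would contradict
the uniqueness of $(C,D)$.

Now write $Q_0=Q[B,Y]$, $R_0=R[X,B^*]$, $S_0=S[X,Y]$, and
$W=Q_0S_0^{-1}R_0$. The minor $M'=M\con (C-X)\del((D-Y)\cup X)$ is
represented by the row-equivalent matrices
$$
\bordermatrix{ & B & B^* & Y\cr & I & P & Q_0\cr & 0 & R_0 & S_0}
\qquad\mbox{and}\qquad
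\bordermatrix{ & B & B^* & Y\cr & I & P-W & 0\cr & 0 & R_0 & S_0}.
$$
As $S_0$ is non-singular, $[I,P-W]$ represents $M'\con Y$. So, if $W=0$,
then $M'\con Y=N$, which again contradicts the uniqueness of $(C,D)$.
\end{proof}

\section{Constructing the relaxation}\label{sec:relax}

We now prove Theorem~\ref{main}, keeping the notation of
Section~\ref{sec:pivot}.

Let $\bK$ be an extension field of $\bF$. Take a row vector
$u=(u_i:i\in B)$, a column vector $v=(v_j:j\in B^*)$, and a scalar $t$,
all over $\bK$. We call $(u,v,t)$ {\em generic} if each of the three
families
$$(u_i:i\in B),\qquad (v_j:j\in B^*),\qquad
(t,\ u_iv_j: i\in B,\ j\in B^*)$$
is linearly independent over $\bF$. In that case $t\ne 0$, and
\begin{equation}\label{avoid}
uWv\notin\{0,t\}\quad\mbox{for every non-zero $B\times B^*$ matrix $W$
over $\bF$.}
\end{equation}
Let $c$ and $d$ be new elements and, for $x\in\bK$, define
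$$
A(x)=\bordermatrix{ & d & D\cr c & x & uQ\cr C & Rv & S}.
$$

\begin{lemma}\label{relax}
Suppose that $(u,v,t)$ is generic, and let $M_1$ and $M_2$ be the
matroids with standard representations $A(0)$ and $A(t)$, respectively.
Then $M_1\con c\del d=M\con B\del B^*$, the set $H=C\cup\{d\}$ is a
circuit-hyperplane of $M_1$, and relaxing it gives $M_2$.
\end{lemma}

\begin{proof}
Both $M_1\con c\del d$ and $M\con B\del B^*$ are represented by $[I,S]$.

By Lemma~\ref{pivot} and genericity, every entry of $Rv$ and of $uQ$ is
non-zero. The first of these facts shows that $H$ is a circuit of $M_1$.
The columns of $[I,A(0)]$ indexed by $H$ span the space of vectors that
vanish in row $c$, and the second fact shows that no other column lies
in this space. So $H$ is also a hyperplane.

It remains to show that $H$ is the only set that is a basis of just one
of $M_1$ and $M_2$. The set $H$ corresponds to the $1\times 1$ submatrix
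$(x)$ of $A(x)$, so it is a basis of $M_2$ and not of $M_1$. Every other
square submatrix that involves $x$ has the form
$$
T(x)=\begin{pmatrix} x & uQ_0\\ R_0v & S_0\end{pmatrix},
$$
where $Q_0=Q[B,Y]$, $R_0=R[X,B^*]$, and $S_0=S[X,Y]$ for non-empty sets
$X\subseteq C$ and $Y\subseteq D$ of equal size. If $S_0$ is singular,
then the cofactor of $x$ is zero, so $\det T(0)=\det T(t)$. If $S_0$ is
non-singular, then using the lower rows to clear $uQ_0$ gives Schur's
formula
$$
\det T(x)=(x-uWv)\det S_0,\qquad\mbox{where } W=Q_0S_0^{-1}R_0.
$$
Now $W\ne 0$ by Lemma~\ref{pivot}, so~\eqref{avoid} shows that $T(0)$
and $T(t)$ are both non-singular. In either case $M_1$ and $M_2$ agree
on the corresponding set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\alpha$ with $\bF(\alpha)=\bF^{2k^2}$. Label the elements of $N$
by $0,1,\ldots,k-1$, and set
$$u_i=\alpha^i,\qquad v_j=\alpha^{kj},\qquad t=\alpha^{k^2}.$$
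Each of the three families above consists of powers of $\alpha$ with
distinct exponents in $\{0,\ldots,k^2\}$, and $\alpha$ has degree
$2k^2>k^2$ over $\bF$. Hence $(u,v,t)$ is generic, and
Lemma~\ref{relax} applies.
\end{proof}

\section{The degree of the extension}\label{sec:degree}

Here we prove Theorem~\ref{degree}; nothing in this section is needed
for Theorem~\ref{main}. The lower bound uses subset sums in the way that
is familiar from representations of spikes (see~[\ref{oxley}]).

\begin{proof}[Proof of Theorem~\ref{degree}]
Let $n>rs$ and choose $\alpha$ with $\bF(\alpha)=\bF^n$. Index $B$ by
$0,\ldots,r-1$ and $B^*$ by $0,\ldots,s-1$. Then $u_i=\alpha^i$,
$v_j=\alpha^{rj}$, and $t=\alpha^{rs}$ form a generic triple, so
Lemma~\ref{relax} gives the first assertion.

For the second, let $m=rs\ge 3$. Take linearly independent binary
vectors $b_i$ and $e_{ij}$, for $1\le i\le r$ and $1\le j\le s$, and put
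$f_{ij}=b_i+e_{ij}$ and $g_j=\sum_i e_{ij}$. Let $M$ be the matroid on
all these labelled vectors, let $C=\{e_{ij}\}$ and $D=\{f_{ij}\}$, and
let $N=M\con C\del D$. In $N$ the elements of $B=\{b_i\}$ are coloops
and those of $B^*=\{g_j\}$ are loops.

Suppose that $N=M\con C'\del D'$. No $b_i$ is spanned by $C'$, so $C'$
contains at most one of each pair $e_{ij},f_{ij}$. Each $g_j$ is a sum
of members of $C'$, and comparing coordinates shows that the summands
must be $e_{1j},\ldots,e_{rj}$. Hence $C'=C$, and $M$ is $N$-fragile.
The matroid $L=M\con B\del B^*$ is the direct sum of the $m$ circuits
$\{e_{ij},f_{ij}\}$.

Now suppose that $M_1\con c\del d=L$, that $M_2$ is obtained from $M_1$
by relaxing a circuit-hyperplane $H$, and that both are representable
over $\bK=\GF(2^n)$. We have $|H|=\rank(M_1)\ge m$. If $d\notin H$, then,
whether or not $c\in H$, the set $H-\{c\}$ is a circuit of $L$ of size
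at least $\rank(M_1\con c)\ge m\ge 3$, which is impossible. So $d\in H$
and, by duality, $c\notin H$. It follows that $M_2\con c\del d=L$ and
that $(H-\{d\})\cup\{c\}$ is a basis of both matroids. With respect to
this basis, after ordering and scaling columns, $M_1$ and $M_2$ have
standard representations
$$
\begin{pmatrix} 0 & y\\ z & I_m\end{pmatrix}
\qquad\mbox{and}\qquad
\begin{pmatrix} x & y'\\ z' & I_m\end{pmatrix},
$$
where the first row is $c$, the first column is $d$, and $x\ne 0$.

Identify the subsets $Y$ of $\{1,\ldots,m\}$ with binary vectors. Then
$\phi(Y)=\sum_{l\in Y}y_lz_l$ and $\psi(Y)=\sum_{l\in Y}y'_lz'_l$ are
$\GF(2)$-linear maps into $\bK$. Comparing the principal subdeterminants
that use the first row gives
$$\phi(Y)=0\iff\psi(Y)=x\qquad\mbox{for every } Y\ne\emptyset.$$
Suppose that there are non-zero vectors $Y\in\ker\phi$ and
$Y'\in\ker\psi$. Then $\psi(Y+Y')=x$, so $Y+Y'\neq\emptyset$ and
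$\phi(Y')=\phi(Y+Y')=0$. This gives $\psi(Y')=x$, a contradiction. So
one of $\phi$ and $\psi$ is injective, and $n\ge m$.
\end{proof}

\section*{References}

\newcounter{refs}

\begin{list}{[\arabic{refs}]}%
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item \label{covz}
B. Clark, J. Oxley, S. H. M. van Zwam, Relaxations of
$\GF(4)$-representable matroids, Electron. J. Combin. 25(2) (2018),
doi:10.37236/6959.

\item \label{ggw}
J. Geelen, B. Gerards, G. Whittle, Solving Rota's Conjecture, Notices
Amer. Math. Soc. 61 (2014), 736--743.

\item \label{gh}
J. Geelen, F. Hoersch, Matroid fragility and relaxations of circuit
hyperplanes, arXiv:1805.03263 (2018).

\item \label{thesis}
F. Hoersch, \textit{Extending Pappus' Theorem}, thesis, University of
Waterloo (2017).

\item \label{oxley}
J. Oxley, \textit{Matroid Theory}, second edition, Oxford University
Press, New York (2011).

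\end{list}

\end{document}
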